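# Killing fields of constant length on symmetric spaces: a short proof by Jacobi fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestovskiĭ and Nikonorov proved that a Killing field of constant length on a Riemannian symmetric space generates a flow of Clifford–Wolf translations, and that in positive curvature this flow is a free circle action. We give a short elementary proof. Every bounded Jacobi field on a symmetric space is the restriction of a Killing field. Hence, to first order, the orbits near a given orbit are rigid copies of it, and the displacement function has derivative zero everywhere.

## 1. Introduction

A *symmetric space* is a connected Riemannian manifold $M$ in which each point $q$ is fixed by an isometry $\sigma_q$ with differential $-\mathrm{Id}$ at $q$. Such a space is complete and homogeneous. An isometry $f$ is a *Clifford–Wolf translation* if its displacement $d(x,f(x))$ does not depend on $x$.

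We prove the main theorem of [BN1, §6], published in [BN2], together with its corollary.

**Theorem (Berestovskiĭ–Nikonorov).** *Let $X$ be a nonzero Killing field of constant length on a symmetric space $M$, and let $\varphi_t$ be its flow.*

**(a)** *For every $t\in\mathbb R$, the isometry $\varphi_t$ is a Clifford–Wolf translation.*

**(b)** *The flow is either a free action of $\mathbb R$, or it factors through a free isometric action of a circle.*

**(c)** *If $M$ has positive sectional curvature (with $\dim M\ge 2$ understood), then the second alternative holds.*

The space $M$ need not be compact, simply connected or irreducible.

### Previous work

Part (a) is easy for small $t$, because short pieces of orbits are minimizing geodesics. The difficulty is to pass the cut locus. Berestovskiĭ and Nikonorov do this by showing that the centralizer of the flow is transitive on $M$. Their main input is the following theorem:

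> A Clifford–Wolf translation of a compact simply connected symmetric space has a transitive centralizer.

This goes back to Wolf [W1], who used Cartan's classification; see also Freudenthal [F]. Ozols treated isometries of small displacement in [O1]. In [O2] he gave a classification-free proof of the general case, using de Siebenthal's theory of disconnected compact Lie groups. The survey [W2] describes these arguments.

Starting from Ozols's theorem, the proof in [BN1] has three further steps.

1. A descending chain of centralizers passes from single isometries to the flow.
2. A simply connected space is split into Euclidean, compact and noncompact factors. Its isometry group is split accordingly, and the factors are treated separately.
3. Wolf's description of the deck groups of symmetric spaces gives the general case.

There is also a Lie-theoretic approach. Xu and Wolf [XW] classified Killing fields of constant length on normal homogeneous spaces of compact simple groups. Wolf, Podestà and Xu [WPX] shortened and extended that work, and obtained open orbits of centralizers. Their argument rests on a splitting theorem for moment maps of constant norm on flag manifolds. I know of no proof of the full theorem that is simpler than the one in [BN1].

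### What is new

The contribution of this note is the proof. It shows directly that the displacement of $\varphi_t$ has derivative zero, for all $t$ and on all symmetric spaces at once. It needs neither the Wolf–Ozols theorem nor any of the three steps above. Part (a) follows from the constancy of the Wronskian of two Jacobi fields and the triangle inequality. The cut locus plays no role.

Some ingredients have precedents.

- The study of critical points of displacement functions is due to Ozols [O1].
- The lemma in Section 3 is a relative of a result of Bott and Samelson [BS]: on a symmetric space, a Jacobi field with two zeros is the restriction of a Killing field. For compact Lie groups the lemma is [MT, Lemma 5.1]. In general it can be read off from the classical explicit solution of the Jacobi equation, so I do not claim its statement as new. We prove it without solving that equation.
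- The idea of taking the closure of the flow in part (c) is from [BN1].

## 2. Three standard facts

The following is textbook material [H, KN]. A prime on a vector field along a geodesic denotes the covariant derivative.

**(F1) Jacobi fields.** Let $\gamma:\mathbb R\to M$ be a geodesic, and let $\mathcal J$ be the vector space of Jacobi fields along it. These are the solutions of $J''+R(J,\dot\gamma)\dot\gamma=0$. The values $J(0)$ and $J'(0)$ can be prescribed freely, and they determine $J$. The variation field of a variation of $\gamma$ through geodesics lies in $\mathcal J$. In particular, $Y\circ\gamma\in\mathcal J$ for every Killing field $Y$.

The Wronskian
$$
\omega(I,J)=\langle I'(t),J(t)\rangle-\langle I(t),J'(t)\rangle ,\qquad I,J\in\mathcal J,
$$
does not depend on $t$, because $R(\cdot,\dot\gamma)\dot\gamma$ is self-adjoint. Evaluating at $t=0$ shows that $\omega$ is a nondegenerate skew form on the finite-dimensional space $\mathcal J$.

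**(F2) Constant length.** If a Killing field $Y$ has constant length, then $\nabla_YY=0$, so its orbits are geodesics. Indeed, $\nabla Y$ is skew-symmetric, so for every tangent vector $v$,
$$
\langle\nabla_YY,v\rangle=-\langle\nabla_vY,Y\rangle=-\tfrac12\,v\big(|Y|^2\big)=0 .
$$

**(F3) Transvections.** If $M$ is symmetric, $q\in M$ and $w\in T_qM$, then there is a Killing field $V$ with
$$
V(q)=w,\qquad (\nabla V)_q=0 .
$$
Indeed, by homogeneity some Killing field $Z$ has $Z(q)=w$. Since $\sigma_q$ has differential $-\mathrm{Id}$ at $q$, the Killing field $(\sigma_q)_*Z$ has value $-w$ at $q$ and the same covariant derivative there as $Z$. Take $V=\frac12\big(Z-(\sigma_q)_*Z\big)$.

## 3. Proof of the theorem

**Lemma.** *Let $\gamma:\mathbb R\to M$ be a geodesic in a symmetric space. Every Jacobi field $J$ of bounded length along $\gamma$ equals $Y\circ\gamma$ for some Killing field $Y$ on $M$.*

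*Proof.* Let $\mathcal K\subset\mathcal J$ be the subspace of restrictions of Killing fields, and let $\mathcal K^\perp$ be its orthogonal space with respect to $\omega$. Since $\omega$ is nondegenerate, $\mathcal K=(\mathcal K^\perp)^\perp$. So it suffices to show that $\omega(J,P)=0$ for every $P\in\mathcal K^\perp$.

Given $t$, apply (F3) with $q=\gamma(t)$ and $w=P'(t)$. Evaluating the Wronskian at $t$ gives
$$
0=\omega(P,V\circ\gamma)=|P'(t)|^2 .
$$
Thus $P$ is parallel. Consequently the function $\langle J,P\rangle$ is bounded on $\mathbb R$, and its derivative is the constant $\langle J',P\rangle=\omega(J,P)$. This constant must be zero. ∎

**Proof of (a).** Fix $\tau\in\mathbb R$ and put $\delta(x)=d(x,\varphi_\tau(x))$. Let $c$ be any smooth curve in $M$. By (F2), the curves $t\mapsto\varphi_t(c(s))$ are geodesics. Hence
$$
J(t)=\frac{\partial}{\partial s}\Big|_{s=0}\varphi_t(c(s))=d\varphi_t\big(\dot c(0)\big)
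$$
is a Jacobi field along $\gamma(t)=\varphi_t(c(0))$. It has constant length, because each $\varphi_t$ is an isometry. By the Lemma, $J=Y\circ\gamma$ for a Killing field $Y$. Let $\psi_s$ be the flow of $Y$.

For each fixed $t$, the curves $s\mapsto\varphi_t(c(s))$ and $s\mapsto\psi_s(\gamma(t))$ both start at $\gamma(t)$ with velocity $J(t)$. Taylor's formula in a chart therefore gives
$$
\varepsilon_t(s):=d\big(\varphi_t(c(s)),\,\psi_s(\gamma(t))\big)=o(s)\qquad(s\to0).
$$
By the definition of $\delta$, and because $\psi_s$ is an isometry,
$$
\delta(c(s))=d\big(c(s),\varphi_\tau(c(s))\big),\qquad
\delta(c(0))=d\big(\psi_s(\gamma(0)),\psi_s(\gamma(\tau))\big).
$$
The triangle inequality now yields
$$
|\delta(c(s))-\delta(c(0))|\le\varepsilon_0(s)+\varepsilon_\tau(s)=o(s).
$$
So $\delta\circ c$ is differentiable at $0$, with derivative zero. The same applies to every shifted curve $s\mapsto c(s_0+s)$, so $\delta\circ c$ is constant. Since $M$ is connected, $\delta$ is constant. ∎

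**Proof of (b).** By (a), if $\varphi_t$ fixes one point, it fixes every point. So all points have the same stabilizer in $\mathbb R$. This is a closed subgroup, and it is proper because $X\ne0$. It is therefore $\{0\}$, or $T\mathbb Z$ for some $T>0$. Accordingly, $\mathbb R$ or $\mathbb R/T\mathbb Z$ acts freely. ∎

**Proof of (c).** By homogeneity, the curvature has a positive lower bound. So $M$ is compact by the Bonnet–Myers theorem, and its isometry group is a compact Lie group. The closure $H$ of $\{\varphi_t\}$ in this group is a torus. By (a) and continuity, $H$ consists of Clifford–Wolf translations.

Regard the Lie algebra $\mathfrak h$ of $H$ as a space of commuting Killing fields; it contains $X$. Every $Y\in\mathfrak h$ has constant length, since its flow $\psi_s$ lies in $H$ and
$$
|Y(x)|=\lim_{s\downarrow0}\frac{d(x,\psi_s(x))}{s}.
$$
Applying (F2) to $X$, $Y$ and $X+Y$ gives $\nabla_XY+\nabla_YX=0$. Since $[X,Y]=0$, it follows that $\nabla_YX=0$ on $M$. Hence
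$$
R(Y,X)X=\nabla_Y\nabla_XX-\nabla_X\nabla_YX-\nabla_{[Y,X]}X=0 .
$$
Fix $p\in M$. As $X(p)\neq0$, positive curvature forces $Y(p)=\lambda X(p)$ for some $\lambda\in\mathbb R$. The field $Y-\lambda X\in\mathfrak h$ has constant length and vanishes at $p$, so it is zero.

Thus $\mathfrak h=\mathbb RX$ and $H$ is a circle. The flow is therefore periodic, and the second alternative in (b) holds. ∎

## 4. Complements

The proof of the theorem is complete and does not depend on this section.

**Global symmetry is needed.** In part (a), symmetry enters only through completeness and the globally defined fields of (F3). Local symmetry is not enough, as observed in [BN1]. Consider the flat Klein bottle obtained from $\mathbb R^2$ by the identifications $(x,y)\sim(x+1,-y)\sim(x,y+1)$. The time-one map of the unit Killing field $\partial_x$ fixes $(0,0)$ but moves $(0,\frac14)$. The Lemma fails here: the bounded Jacobi field $\partial_y$ along $t\mapsto(t,0)$ changes sign after one turn, so it does not extend.

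**The transitive centralizer.** The original proof yields, along the way, a transitive group of isometries commuting with the flow. Our Lemma recovers this as well.

**Proposition.** *Under the hypotheses of the Theorem, the isometries commuting with all $\varphi_t$ act transitively on $M$.*

*Proof.* Fix $p\in M$ and $v\in T_pM$, and put $\gamma(t)=\varphi_t(p)$. Let $\mathfrak g$ be the Lie algebra of Killing fields, with Killing form $B$. Let $\mathfrak n\subset\mathfrak g$ consist of the fields vanishing along $\gamma$.

The form $B$ is negative definite on $\mathfrak n$. To see this, let $0\ne Z\in\mathfrak n$. The isotropy group of $p$ is compact, so $\operatorname{ad}Z$ is skew-symmetric for some inner product on $\mathfrak g$. A nonzero Killing field vanishing at $p$ has $(\nabla Z)_p\neq0$. Since $[U,Z](p)=\nabla_{U(p)}Z$, and the values $U(p)$ for $U\in\mathfrak g$ fill $T_pM$, we have $\operatorname{ad}Z\ne0$. Hence $B(Z,Z)=\operatorname{tr}\big((\operatorname{ad}Z)^2\big)<0$.

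It follows that $\mathfrak g=\mathfrak n\oplus\mathfrak m$, where $\mathfrak m$ is the $B$-orthogonal space of $\mathfrak n$. Each $(\varphi_a)_*$ preserves $\mathfrak n$ and $B$, and hence $\mathfrak m$. By the Lemma, there is exactly one $Y\in\mathfrak m$ with $Y(\gamma(t))=d\varphi_t(v)$ for all $t$. The field $(\varphi_a)_*Y$ has the same two properties, so it equals $Y$ for every $a$.

Thus every tangent vector is the value of a Killing field whose flow commutes with all $\varphi_t$. All orbits of the centralizer are therefore open. Since $M$ is connected, there is only one orbit. ∎

## References

[BN1] V. N. Berestovskiĭ and Yu. G. Nikonorov, *Killing vector fields of constant length on Riemannian manifolds*, arXiv:math/0605371 (2006).

[BN2] V. N. Berestovskiĭ and Yu. G. Nikonorov, *Killing vector fields of constant length on locally symmetric Riemannian manifolds*, Transform. Groups **13** (2008), 25–45.

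[BS] R. Bott and H. Samelson, *Applications of the theory of Morse to symmetric spaces*, Amer. J. Math. **80** (1958), 964–1029.

[F] H. Freudenthal, *Clifford-Wolf-Isometrien symmetrischer Räume*, Math. Ann. **150** (1963), 136–149.

[H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vols. I and II, Interscience, 1963 and 1969.

[MT] M. Munteanu and K. Tapp, *Totally geodesic foliations and doubly ruled surfaces in a compact Lie group*, arXiv:0910.3844 (2009).

[O1] V. Ozols, *Critical points of the displacement function of an isometry*, J. Differential Geom. **3** (1969), 411–432.

[O2] V. Ozols, *Clifford translations of symmetric spaces*, Proc. Amer. Math. Soc. **44** (1974), 169–175.

[W1] J. A. Wolf, *Locally symmetric homogeneous spaces*, Comment. Math. Helv. **37** (1962/63), 65–101.

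[W2] J. A. Wolf, *On the Homogeneity Conjecture*, arXiv:2303.16365 (2023).

[WPX] J. A. Wolf, F. Podestà and M. Xu, *Toward a classification of Killing vector fields of constant length on pseudo-Riemannian normal homogeneous spaces*, J. Differential Geom. **105** (2017), 519–532.

[XW] M. Xu and J. A. Wolf, *Killing vector fields of constant length on Riemannian normal homogeneous spaces*, Transform. Groups **21** (2016), 871–902.
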